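\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bfe}{\boldsymbol{e}}
\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Deltaa}{\Delta_{\rm ang}}
\newcommand{\Deltar}{\Delta_{\rm rad}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[Equidistribution for sparse polynomial systems]{A short proof of quantitative equidistribution for sparse polynomial systems}
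\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Andrea, Galligo and Sombra bounded the angle and radius discrepancies of the zeros of a system of $n$ Laurent polynomials in terms of its Erd\H{o}s--Tur\'an size $\eta$. We give a short proof of their theorem, using only the basic formulae for sparse resultants and classical analysis. The proof also improves their angle bound, of order $\eta^{1/3}$ up to logarithms, to $27n^{3/2}\eta^{1/2}$. This answers a question that they raised.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Erd\H{o}s and Tur\'an \cite{ET50} found that the roots of a complex polynomial are evenly spread in angle, unless the polynomial is very large on the unit circle compared with its first and last coefficients. D'Andrea, Galligo and Sombra \cite{DGS14} extended this to systems of Laurent polynomials in several variables. This note gives a simpler proof of their theorem, with a stronger conclusion.

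We begin with the quantities involved. Let $\nu$ be the Haar probability measure of $T=(S^1)^n$. The sup-norm and the logarithmic Mahler measure of a nonzero Laurent polynomial $g\in\C[x_1^{\pm1},\dots,x_n^{\pm1}]$ are
\[
\|g\|_{\sup}=\sup_{x\in T}|g(x)|,\qquad \m(g)=\int_T\log|g|\dd\nu .
\]
A nonzero effective $0$-cycle $Z=\sum_\xi \mu_\xi[\xi]$ of $(\C^\times)^n$ has degree $\deg(Z)=\sum_\xi\mu_\xi$. Let $\delta_Z$ be the probability measure giving mass $\mu_\xi/\deg(Z)$ to each $\xi$. The \emph{angle discrepancy} of $Z$ is
\[
\Deltaa(Z)=\sup_{-\pi\le\alpha_j<\beta_j\le\pi}\bigg|\delta_Z\{x\mid \alpha_j<\arg(x_j)\le\beta_j\text{ for all }j\}-\prod_{j=1}^n\frac{\beta_j-\alpha_j}{2\pi}\bigg|,
\]
and its \emph{radius discrepancy}, for $0<\varepsilon<1$, is
\[
\Deltar(Z,\varepsilon)=1-\delta_Z\{x\mid 1-\varepsilon<|x_j|<(1-\varepsilon)^{-1}\text{ for all }j\}.
\]

For $f=a_0+\dots+a_dx^d$ with $d\ge1$ and $a_0a_d\ne0$, put $\eta(f)=\frac1d\log(\|f\|_{\sup}/\sqrt{|a_0a_d|})$. In the form given to it by Ganelius \cite{Gan54}, the Erd\H{o}s--Tur\'an theorem bounds the angle discrepancy of the roots of $f$ by a constant times $\eta(f)^{1/2}$. Hughes and Nikeghbali \cite{HN08} bounded their radius discrepancy by $2\eta(f)/\varepsilon$.

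Now let $\cA_1,\dots,\cA_n\subset\Z^n$ be nonempty finite sets, with convex hulls $Q_i$ and mixed volume $D=\MV(Q_1,\dots,Q_n)$. Mixed volumes are normalized by $\MV(Q,\dots,Q)=n!\vol(Q)$. Let $\bff=(f_1,\dots,f_n)$ be a system of Laurent polynomials with $f_i$ supported in $\cA_i$. For each primitive $v\in\Z^n$ it has a \emph{directional resultant} $R_v(\bff)$, whose definition is recalled in \S\ref{sec:res}. We call $\bff$ \emph{nondegenerate} if none of these vanishes. Its zeros in $(\C^\times)^n$, with their multiplicities, then form a $0$-cycle $Z(\bff)$ of degree $D$.

For a unit vector $w\in\R^n$, let $D_{w,i}$ be the $(n-1)$-dimensional mixed volume of the orthogonal projections onto $w^\perp$ of the polytopes $Q_j$, $j\ne i$. When $D\ge1$, the \emph{Erd\H{o}s--Tur\'an size} of a nondegenerate system is defined in \cite{DGS14} as
\begin{equation}\label{eq:eta}
\eta(\bff)=\frac1D\sup_{\|w\|_2=1}\bigg(\sum_{i=1}^nD_{w,i}\log\|f_i\|_{\sup}-\frac12\sum_v|\langle v,w\rangle|\log|R_v(\bff)|\bigg).
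\end{equation}
Here and below, $v$ runs over the primitive vectors of $\Z^n$.

\begin{theorem}\label{thm:main}
Let $n\ge1$, suppose that $D\ge1$, and let $\bff$ be nondegenerate. Then $\eta(\bff)>0$ and, for $0<\varepsilon<1$,
\[
\Deltaa(Z(\bff))\le27\,n^{\frac32}\,\eta(\bff)^{\frac12},\qquad
\Deltar(Z(\bff),\varepsilon)\le\frac{2n}{\varepsilon}\,\eta(\bff).
\]
\end{theorem}

Since $\Deltaa\le1$, we have $\Deltaa\le\Deltaa^{2/3}$, and so
\[
\Deltaa(Z(\bff))\le9\,n\,\eta(\bff)^{\frac13}\le66\,n\,2^n\big(18+\log^+(\eta(\bff)^{-1})\big)^{\frac23(n-1)}\eta(\bff)^{\frac13}.
\]
The last expression is the angle bound in the main theorem of \cite{DGS14}, and the radius bound there is the same as ours. Thus Theorem~\ref{thm:main} contains that theorem. It also gives a positive answer to the question in \cite[\S1]{DGS14} of whether $\Deltaa(Z(\bff))\le c(n)\,\eta(\bff)^{1/2}$.

\medskip
The original proof pushes $Z(\bff)$ forward along every character of the torus. It estimates each of the resulting elimination polynomials through a height bound for resultants and a monomial change of coordinates, applies the univariate theorem to it, and puts the information together with multiple Fourier series. Fourier analysis is also the tool in the later work on Galois orbits in tori \cite{DNS17,CD24}. We do not know of another proof of the theorem.

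Our argument needs none of these steps. It rests on a single inequality: if $g\ne0$ is supported in $[-K,K]^n$, then
\[
\int\log|g|\dd\delta_{Z(\bff)}\le\m(g)+2nK\eta(\bff).
\]
In \S\ref{sec:disc} we show that such an inequality controls both discrepancies. In \S\ref{sec:res} we deduce it from an upper bound for the sparse resultant (Theorem~\ref{thm:res}), which we prove directly from the Poisson formula. Beyond textbook material, we quote only Bernstein's theorem and the properties of resultants listed at the start of \S\ref{sec:res}.

Several of the ideas are borrowed. The use of the Poisson formula to reach $\eta(\bff)$ comes from \cite{DGS14}. Theorem~\ref{thm:res} is an inequality of arithmetic B\'ezout type, in the spirit of \cite{Mai00,MS19}. Sombra proved it with $\ell^1$-norms in all places \cite[Lemma~1.3]{Som04}, and the case where $f_0$ is a binomial $z-x^a$ with $|z|=1$ is in \cite[\S3]{DGS14}. Both of these proofs pass to the powers $f_i^k$ and let $k\to\infty$. We use the substitution $x\mapsto x^k$ instead, as in the theory of canonical heights on toric varieties \cite{Mai00}, and this removes the need for a height bound. Lemma~\ref{lem:radial} is the argument of \cite{HN08}. Lemma~\ref{lem:trig} adapts the classical way of recovering power sums of roots from $\log|f|$, for which see \cite{Sou19}. The smoothing that ends \S\ref{sec:disc} is Esseen's \cite{Ess45}, which was applied to uniform distribution in \cite{NP73}.

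\section{Discrepancy of a cycle in terms of Mahler measures}\label{sec:disc}

This section is purely analytic and applies to any cycle. Its aim is the following criterion.

\begin{theorem}\label{thm:crit}
Let $Z$ be a nonzero effective $0$-cycle of $(\C^\times)^n$ and let $\lambda\in\R$. Suppose that
\begin{equation}\label{eq:hyp}
\int\log|g|\dd\delta_Z\le\m(g)+K\lambda
\end{equation}
for every integer $K\ge0$ and every nonzero Laurent polynomial $g$ supported in $[-K,K]^n$. Then $\lambda>0$ and, for $0<\varepsilon<1$,
\[
\Deltaa(Z)\le19\,n\sqrt\lambda,\qquad\Deltar(Z,\varepsilon)\le\lambda/\varepsilon .
\]
\end{theorem}

We write $\mathrm{d}z$ for the Haar probability measure of $S^1$, so that Jensen's formula reads
\begin{equation}\label{eq:jensen}
\int_{S^1}\log|bz+c|\dd z=\log\max(|b|,|c|).
\end{equation}
For a nonempty finite set $\cA\subset\Z^n$ and $x\in(\C^\times)^n$, put $H_\cA(x)=\max_{a\in\cA}|x^a|$. We will use the following standard form of the maximum principle.

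\begin{lemma}\label{lem:max}
If $g$ is supported in $\conv(\cA)$, then $|g(x)|\le\|g\|_{\sup}H_\cA(x)$ for all $x\in(\C^\times)^n$.
\end{lemma}

\begin{proof}
The power $g^N$ has $O(N^n)$ terms. Its coefficients are bounded by $\|g\|_{\sup}^N$ by Cauchy's formula, and its monomials are bounded at $x$ by $H_\cA(x)^N$. Take $N$-th roots and let $N\to\infty$.
\end{proof}

For the rest of the section we assume \eqref{eq:hyp}. Set
\[
\ell(x)=\sum_{j=1}^n\big|\log|x_j|\big|,\qquad u(x)=\Big(\frac{x_1}{|x_1|},\dots,\frac{x_n}{|x_n|}\Big),\qquad\sigma=u_*\delta_Z-\nu .
\]
Thus $\sigma$ is a signed measure on $T$ of total mass $0$.

\begin{lemma}\label{lem:radial}
We have $\int\ell\dd\delta_Z\le\lambda$.
\end{lemma}

\begin{proof}
For $z\in S^1$, let $g_z=\prod_j(z+x_j)(z+x_j^{-1})$. By \eqref{eq:jensen}, $\m(g_z)=0$ and $\int\log|g_z(x)|\dd z=\ell(x)$. Apply \eqref{eq:hyp} to $g_z$ with $K=1$, and integrate over $z$.
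\end{proof}

\begin{lemma}\label{lem:trig}
If $S$ is a Laurent polynomial supported in $[-K,K]^n$, then
\[
\Big|\int_TS\dd\sigma\Big|\le11\,K\lambda\,\|S\|_{\sup}.
\]
\end{lemma}

\begin{proof}
Multiplying $S$ by a constant, we may suppose that $\|S\|_{\sup}=1/\e$ and that $\int S\dd\sigma$ is real and nonnegative. As $4\e<11$, it suffices to bound this integral by $4K\lambda$. For $t\in\C$, put
\[
\psi(t)=\int_{S^1}2(1+\Re z)\log|z+t|\dd z .
\]
For $|t|\le1$, the expansion $\log|z+t|=\Re(t\bar z-t^2\bar z^2/2+\cdots)$ in $L^2(S^1)$ gives $\psi(t)=\Re t$. For $|t|>1$, the identity $|z+t|=|t|\,|z+1/\bar t|$ then gives $\psi(t)=2\log|t|+\Re(1/\bar t)$. In particular, $\psi\ge-1$ on $\C$.

The weight $2(1+\Re z)$ is nonnegative and has integral $2$. Applying \eqref{eq:hyp} to $g=z+S$ and integrating against this weight, we get
\begin{equation}\label{eq:upper}
\int\psi(S)\dd\delta_Z\le\int_T\psi(S)\dd\nu+2K\lambda=\Re\int_TS\dd\nu+2K\lambda .
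\end{equation}

We claim that, for every $x\in(\C^\times)^n$,
\begin{equation}\label{eq:lower}
\psi(S(x))\ge\Re S(u(x))-2K\ell(x).
\end{equation}
Put $s=K\ell(x)$. For $s=0$ both sides agree, and for $s\ge1$ the claim follows from $\psi\ge-1$. For $0<s<1$, write $u(x)=(u_1,\dots,u_n)$ and consider the entire function
\[
\varphi(\tau)=S(u_1|x_1|^\tau,\dots,u_n|x_n|^\tau).
\]
By Lemma~\ref{lem:max}, $|\varphi(\tau)|\le\e^{s|\tau|-1}\le1$ on the disc $|\tau|\le1/s$. Hence $\psi(S(x))=\Re\varphi(1)$, and the Schwarz lemma gives $|\varphi(1)-\varphi(0)|\le2s$. Since $\varphi(0)=S(u(x))$, the claim follows.

Now integrate \eqref{eq:lower} against $\delta_Z$. By \eqref{eq:upper} and Lemma~\ref{lem:radial}, $\Re\int S\dd\sigma\le4K\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
A point counted by $\Deltar(Z,\varepsilon)$ satisfies $\ell(x)\ge-\log(1-\varepsilon)\ge\varepsilon$. So Lemma~\ref{lem:radial} gives the radius bound, and it also shows that $\lambda\ge0$.

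For the angles, identify $T$ with $(\R/\Z)^n$. Call a \emph{box} any product of $n$ arcs, allowing the empty set, a point and the whole circle as arcs. Let $\Delta$ be the supremum of $|\sigma(B)|$ over all boxes $B$. Then $\Deltaa(Z)\le\Delta\le1$, and $\Delta>0$ because $\sigma$ has an atom.

Fix an integer $K\ge0$, and let
\[
F(y)=\prod_{j=1}^n\frac1{K+1}\bigg(\frac{\sin\pi(K+1)y_j}{\sin\pi y_j}\bigg)^2
\]
be the Fej\'er kernel. It is a probability density on $T$ with frequencies in $[-K,K]^n$. For any box $B'$, the convolution $\mathbf 1_{B'}*F$ has frequencies in the same cube and values in $[0,1]$. Lemma~\ref{lem:trig}, applied to $S=\mathbf 1_{B'}*F-\frac12$, gives
\begin{equation}\label{eq:smooth}
\Big|\int_T\sigma(B'+y)F(y)\dd y\Big|\le\frac{11}2K\lambda .
\end{equation}
Put $\rho=2n/(K+1)$, let $V$ be the image of $[-\rho,\rho]^n$ in $T$, and set $q=\int_VF\dd y$. For $|y_j|\le\frac12$, the $j$-th factor of $F$ is at most $1/(4(K+1)y_j^2)$. Hence $1-q\le n/(2(K+1)\rho)=\frac14$.

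Let $B$ be a box. If $\sigma(B)\ge0$, take $B'=B+V$, so that $B'+y\supset B$ for $y\in V$. Otherwise take $B'=\{x\mid x+V\subset B\}$, so that $B'+y\subset B$ for $y\in V$. In both cases $B'$ is a box and $|\nu(B')-\nu(B)|\le2n\rho$. As $u_*\delta_Z$ is a positive measure, it follows that
\[
\pm\sigma(B'+y)\ge|\sigma(B)|-2n\rho\qquad\text{for }y\in V,
\]
with the sign $+$ in the first case and $-$ in the second. For $y\notin V$ we still have $\pm\sigma(B'+y)\ge-\Delta$. Thus \eqref{eq:smooth} implies
\[
q\,\big(|\sigma(B)|-2n\rho\big)-(1-q)\Delta\le\frac{11}2K\lambda .
\]
Taking the supremum over $B$ and using $\frac34\le q\le1$, we obtain
\[
\Delta\le11K\lambda+\frac{8n^2}{K+1}.
\]
This holds for every $K$ and $\Delta>0$, so $\lambda\neq0$. The choice $K=\lfloor n/\sqrt\lambda\rfloor$ gives $\Delta\le19\,n\sqrt\lambda$.
\end{proof}

\section{An upper bound for the sparse resultant}\label{sec:res}

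We now verify the hypothesis of Theorem~\ref{thm:crit} for the cycle of zeros of a system. We start by recalling what we need about sparse resultants from \cite{DS15}, whose normalization is the one used in \cite{DGS14}.

Let $\cA=(\cA_0,\dots,\cA_n)$ be any family of nonempty finite subsets of $\Z^n$, with convex hulls $Q_0,\dots,Q_n$. The \emph{sparse resultant} $\Res_\cA(f_0,\dots,f_n)$ is a nonzero integer polynomial in the coefficients of Laurent polynomials $f_i$ supported in $\cA_i$. It is a primitive equation for the direct image of the incidence variety $f_0(x)=\dots=f_n(x)=0$ in the space of coefficients, and for $n=0$ it is the constant $f_0$ itself. It is defined up to sign, it is symmetric up to sign in the pairs $(\cA_i,f_i)$, and it is homogeneous in $f_i$ of degree
\[
D_i=\MV(Q_0,\dots,Q_{i-1},Q_{i+1},\dots,Q_n).
\]

For a primitive $v\in\Z^n$, put $h_{\cA_i}(v)=\min_{a\in\cA_i}\langle a,v\rangle$. Let $\cA_i^v\subset\cA_i$ be the subset where the minimum is attained, and $f_i^v$ the corresponding part of $f_i$. After a translation, $\cA_i^v$ lies in the lattice $\Z^n\cap v^\perp$, of rank $n-1$. The directional resultant of $\bff=(f_1,\dots,f_n)$ is
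\[
R_v(\bff)=\Res_{\cA_1^v,\dots,\cA_n^v}(f_1^v,\dots,f_n^v),
\]
computed in this lattice. All but finitely many of the polynomials $R_v$ equal $\pm1$, so the nondegenerate systems are dense in the space of coefficients.

The next statement combines Bernstein's theorem \cite[Theorem~B]{Ber75} with the Poisson formula of D'Andrea and Sombra \cite[Theorem~1.1]{DS15}. Products over a cycle are taken with multiplicities.

\begin{proposition}\label{prop:poisson}
If $\bff=(f_1,\dots,f_n)$ is nondegenerate, then it has finitely many zeros in $(\C^\times)^n$, $\deg(Z(\bff))=D_0$, and for every $f_0$ supported in $\cA_0$,
\[
|\Res_\cA(f_0,\bff)|=\prod_v|R_v(\bff)|^{-h_{\cA_0}(v)}\prod_{\xi\in Z(\bff)}|f_0(\xi)| .
\]
\end{proposition}

From these facts we derive the following bound.

\begin{theorem}\label{thm:res}
For nonzero Laurent polynomials $f_i$ supported in $\cA_i$, $i=0,\dots,n$,
\[
\log|\Res_\cA(f_0,\dots,f_n)|\le D_0\m(f_0)+\sum_{i=1}^nD_i\log\|f_i\|_{\sup}.
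\]
\end{theorem}

The idea is to exchange the $f_i$, one at a time, for polynomials in $x_1^k,\dots,x_n^k$ with coefficients of modulus $1$. The resultant of the new family is then negligible as $k\to\infty$.

For an integer $k\ge1$, write $k\cA_i=\{ka\mid a\in\cA_i\}$ and $f^{[k]}(x)=f(x_1^k,\dots,x_n^k)$. Let $U(\cA_i)$ be the compact set of Laurent polynomials $\sum_{a\in\cA_i}\omega_ax^a$ with $|\omega_a|=1$ for all $a$. Let $\Gamma_k\subset T$ be the group of points whose coordinates are $k$-th roots of unity, and put
\[
N_k(f)=\sup_{x\in T}\prod_{\zeta\in\Gamma_k}|f(\zeta x)|^{1/k^n}.
\]
Then $N_1(f)=\|f\|_{\sup}$ and, for $f\ne0$,
\begin{equation}\label{eq:riemann}
\limsup_{k\to\infty}\log N_k(f)\le\m(f).
\end{equation}
Indeed, for $c>0$ the Riemann sums $k^{-n}\sum_{\zeta}\log(|f(\zeta x)|+c)$ converge, uniformly in $x\in T$, to $\int\log(|f|+c)\dd\nu$. This integral decreases to $\m(f)$ as $c\to0$.

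The first lemma is a well-known consequence of the Poisson formula.

\begin{lemma}\label{lem:scale}
We have $|\Res_{k\cA_0,\dots,k\cA_n}(f_0^{[k]},\dots,f_n^{[k]})|=|\Res_\cA(f_0,\dots,f_n)|^{k^n}$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, the case $n=0$ being trivial. By continuity, we may suppose that $\bff$ is nondegenerate. The inductive hypothesis gives $|R_v(\bff^{[k]})|=|R_v(\bff)|^{k^{n-1}}$, and we have $h_{k\cA_0}=k\,h_{\cA_0}$. Moreover, $Z(\bff^{[k]})$ is the inverse image of $Z(\bff)$ under the unramified covering $x\mapsto x^k$, of degree $k^n$. So both products in Proposition~\ref{prop:poisson} are raised to the power $k^n$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $k,r\ge1$ be integers, let $f_0\ne0$, and suppose that $\cA_1,\dots,\cA_n\subset r\Z^n$. Then
\[
|\Res_\cA(f_0,\bff)|^k\le N_r(f_0)^{kD_0}\max_{p\in U(\cA_0)}|\Res_{k\cA_0,\cA_1,\dots,\cA_n}(p^{[k]},\bff)| .
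\]
\end{lemma}

\begin{proof}
Both sides are continuous in $\bff$, so we may suppose that $\bff$ is nondegenerate. Write $Z=Z(\bff)$ and $H=H_{\cA_0}$. The cycle $Z$ is invariant under $\Gamma_r$, and the Laurent polynomial $G(x)=\prod_{\zeta\in\Gamma_r}f_0(\zeta x)$ is supported in $r^nQ_0$. Lemma~\ref{lem:max}, applied to $G$, gives
\[
\prod_{\xi\in Z}|f_0(\xi)|=\prod_{\xi\in Z}|G(\xi)|^{1/r^n}\le N_r(f_0)^{D_0}\prod_{\xi\in Z}H(\xi).
\]
On the other hand, for each $\xi$ the mean of $\log|p^{[k]}(\xi)|$ over $p\in U(\cA_0)$ is at least $k\log H(\xi)$. To see this, integrate first over the coefficient of a monomial of largest modulus at $\xi$, using \eqref{eq:jensen}. Summing over $\xi$ and bounding the mean by the maximum, we get
\[
\prod_{\xi\in Z}H(\xi)^k\le\max_{p\in U(\cA_0)}\prod_{\xi\in Z}|p^{[k]}(\xi)| .
\]
Combine the two inequalities, multiply by $\prod_v|R_v(\bff)|^{-kh_{\cA_0}(v)}$, and apply Proposition~\ref{prop:poisson} on both sides.
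\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
By homogeneity, we may suppose that $\|f_i\|_{\sup}=1$ for $i=1,\dots,n$. Fix $k\ge1$. By the symmetry of the resultant, Lemma~\ref{lem:exchange} with $r=1$ can be applied to $f_1,\dots,f_n$ in turn. This yields $p_i\in U(\cA_i)$, $i=1,\dots,n$, such that
\[
|\Res_\cA(f_0,\dots,f_n)|^{k^n}\le|\Res_{\cA_0,k\cA_1,\dots,k\cA_n}(f_0,p_1^{[k]},\dots,p_n^{[k]})| .
\]
The last $n$ supports now lie in $k\Z^n$, and their convex hulls have mixed volume $k^nD_0$. Apply Lemma~\ref{lem:exchange} once more, to $f_0$ and with $r=k$, and then Lemma~\ref{lem:scale}. For some $p_0\in U(\cA_0)$, we obtain
\[
|\Res_\cA(f_0,\dots,f_n)|^{k^{n+1}}\le N_k(f_0)^{k^{n+1}D_0}\,|\Res_\cA(p_0,\dots,p_n)|^{k^n}.
\]
Let $C$ be the maximum of $|\Res_\cA|$ on $U(\cA_0)\times\dots\times U(\cA_n)$, which does not depend on $k$. Then
\[
|\Res_\cA(f_0,\dots,f_n)|\le N_k(f_0)^{D_0}\,C^{1/k},
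\]
and the theorem follows from \eqref{eq:riemann} on letting $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $f_i$ are nonzero, since the zero set of $\bff$ is finite and nonempty. Let $g\ne0$ be supported in $\cA_0=[-K,K]^n\cap\Z^n$, and let $\bfe_1,\dots,\bfe_n$ be the standard basis of $\Z^n$. We have
\[
-h_{\cA_0}(v)=K\sum_{j=1}^n|\langle v,\bfe_j\rangle|,\qquad D_0=D,\qquad D_i=2K\sum_{j=1}^nD_{\bfe_j,i}\quad(1\le i\le n).
\]
The last formula holds because $Q_0$ is the Minkowski sum of the segments $[-K\bfe_j,K\bfe_j]$, and the mixed volume of $[0,\bfe_j]$ with $n-1$ polytopes is the mixed volume of their projections onto $\bfe_j^\perp$. Proposition~\ref{prop:poisson} and Theorem~\ref{thm:res}, with $f_0=g$, now give
\begin{multline*}
\int\log|g|\dd\delta_{Z(\bff)}-\m(g)\\
\le\frac{2K}{D}\sum_{j=1}^n\bigg(\sum_{i=1}^nD_{\bfe_j,i}\log\|f_i\|_{\sup}-\frac12\sum_v|\langle v,\bfe_j\rangle|\log|R_v(\bff)|\bigg).
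\end{multline*}
By \eqref{eq:eta}, the right-hand side is at most $2nK\eta(\bff)$. Hence Theorem~\ref{thm:crit} applies with $\lambda=2n\,\eta(\bff)$. Since $19\sqrt2<27$, it gives both of the stated bounds.
\end{proof}

\begin{thebibliography}{DGS14}

\bibitem[Ber75]{Ber75}
D.~N. Bernstein, \emph{The number of roots of a system of equations}, Functional Anal. Appl. \textbf{9} (1975), 183--185.

\bibitem[CD24]{CD24}
E.~Carneiro and M.~K. Das, \emph{Effective equidistribution of Galois orbits for mildly regular test functions}, arXiv:2411.16294, 2024.

\bibitem[DGS14]{DGS14}
C.~D'Andrea, A.~Galligo, and M.~Sombra, \emph{Quantitative equidistribution for the solutions of systems of sparse polynomial equations}, Amer. J. Math. \textbf{136} (2014), 1543--1579; arXiv:1203.1843.

\bibitem[DNS17]{DNS17}
C.~D'Andrea, M.~Narv\'aez-Clauss, and M.~Sombra, \emph{Quantitative equidistribution of Galois orbits of small points in the $N$-dimensional torus}, Algebra Number Theory \textbf{11} (2017), 1627--1655.

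\bibitem[DS15]{DS15}
C.~D'Andrea and M.~Sombra, \emph{A Poisson formula for the sparse resultant}, Proc. London Math. Soc. (3) \textbf{110} (2015), 932--964; arXiv:1310.6617.

\bibitem[Ess45]{Ess45}
C.-G. Esseen, \emph{Fourier analysis of distribution functions. A mathematical study of the Laplace--Gaussian law}, Acta Math. \textbf{77} (1945), 1--125.

\bibitem[ET50]{ET50}
P.~Erd\H{o}s and P.~Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. (2) \textbf{51} (1950), 105--119.

\bibitem[Gan54]{Gan54}
T.~Ganelius, \emph{Sequences of analytic functions and their zeros}, Ark. Mat. \textbf{3} (1954), 1--50.

\bibitem[HN08]{HN08}
C.~P. Hughes and A.~Nikeghbali, \emph{The zeros of random polynomials cluster uniformly near the unit circle}, Compos. Math. \textbf{144} (2008), 734--746.

\bibitem[Mai00]{Mai00}
V.~Maillot, \emph{G\'eom\'etrie d'Arakelov des vari\'et\'es toriques et fibr\'es en droites int\'egrables}, M\'em. Soc. Math. Fr. (N.S.) \textbf{80} (2000).

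\bibitem[MS19]{MS19}
C.~Mart\'{\i}nez and M.~Sombra, \emph{An arithmetic Bern\v{s}tein--Ku\v{s}nirenko inequality}, Math. Z. \textbf{291} (2019), 1211--1244; arXiv:1609.00509.

\bibitem[NP73]{NP73}
H.~Niederreiter and W.~Philipp, \emph{Berry--Esseen bounds and a theorem of Erd\H{o}s and Tur\'an on uniform distribution mod~$1$}, Duke Math. J. \textbf{40} (1973), 633--649.

\bibitem[Som04]{Som04}
M.~Sombra, \emph{The height of the mixed sparse resultant}, Amer. J. Math. \textbf{126} (2004), 1253--1260.

\bibitem[Sou19]{Sou19}
K.~Soundararajan, \emph{Equidistribution of zeros of polynomials}, Amer. Math. Monthly \textbf{126} (2019), 226--236; arXiv:1802.06506.

\end{thebibliography}

\end{document}
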